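\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Renormalisable H\'enon-like Maps with\\ Infinitely Many Critical Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\maketitle

\begin{abstract}
We construct a real-analytic, strongly dissipative diffeomorphism of the disk, on the boundary of chaos, whose period-doubling Cantor set contains infinitely many critical orbits. The construction rests on a phenomenon with no one-dimensional counterpart: the number of critical orbits can increase under renormalisation.
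\end{abstract}

\section{Introduction}
\subsection{Background}
A real-analytic interval map has finitely many critical points, and renormalisation never increases the number of critical orbits. The one-dimensional theory uses this at every stage. It underlies the \emph{a priori} bounds, and it forces renormalisations of bounded type to converge to a horseshoe with finitely many unstable directions~\cite{dMvS,Sm1,Sm2,Sm3}.

Part of this theory survives in dimension two. De Carvalho, Lyubich and Martens~\cite{dCLM} showed that the renormalisations of a strongly dissipative, infinitely renormalisable, unimodal H\'enon-like map converge to the one-dimensional fixed point. Hazard, Lyubich and Martens~\cite{HLM} showed that its Cantor set nevertheless has unbounded geometry for almost every value of the average Jacobian $b$. The cause is a resonance between a high power of $b$ and a power of the scaling ratio. The damage is limited, since the geometry remains universal at almost every point~\cite{LM}.

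More recent work has left the perturbative setting. Crovisier, Pujals and Tresser~\cite{CPT} proved that mildly dissipative maps on the boundary of chaos are infinitely renormalisable and eventually of period-doubling type. Crovisier, Lyubich, Pujals and Yang~\cite{CLPY1,CLPY2,Y} obtained \emph{a priori} bounds and convergence of renormalisation when the Cantor set has a single critical orbit and satisfies a regularity condition. Their critical orbits are the tangencies between the strong stable and centre directions. For constant Jacobian the definition reads as follows.

\begin{defn}\label{def:crit}
Let $F$ have constant Jacobian $b\in(0,1)$. The orbit of $z$ is \emph{critical} if there is a vector $v\ne0$ with
\[
\lim_{j\to+\infty}\tfrac1j\log\|DF^j(z)v\|=\log b,\qquad
\lim_{j\to+\infty}\tfrac1j\log\|DF^{-j}(z)v\|=0 .
\]
\end{defn}

Such an orbit also contains a critical point in the sense of~\cite{PRH,CP}, namely the point where $b^{-j/2}\|DF^j(z)v\|$ is largest.

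Any unconditional theory has to decide whether some hypothesis on the critical set is really needed. For maps that are only smooth this is to be expected, because interval maps can have flat critical points. The real question concerns analytic maps: \emph{does the Cantor set of an analytic dissipative map on the boundary of chaos contain only finitely many critical orbits?}

\subsection{Statement of Results}
We show that the answer is no. Call a compact invariant set $\cO$ a \emph{period-doubling Cantor set} if $F|\cO$ is conjugate to the dyadic adding machine, and there are closed disks $D_n$, with $F^{q_n}(D_n)\subset\inte D_n$ for powers of two $q_n\to\infty$, whose orbits contain $\cO$ and shrink to it.

\begin{thm}\label{main}
There are a quartic polynomial $G$, a number $b_0>0$ which can be taken arbitrarily small, and a rectangle $Q\subset\RR^2$ with the following property. Arbitrarily close to the H\'enon map $(x,y)\mapsto(G(x)-b_0y,x)$ there is a real entire automorphism $F$ of $\CC^2$, with constant Jacobian and $F(Q)\subset\inte Q$, such that
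\begin{enumerate}
\item every period of $F|Q$ is a power of two, $F|Q$ has zero topological entropy, and $F$ is a limit of maps with positive entropy in $Q$;
\item $Q$ contains a period-doubling Cantor set $\cO$;
\item $\cO$ contains infinitely many distinct critical orbits.
\end{enumerate}
\end{thm}

In the analytic coordinates $(\pi_x\circ F,\pi_x)$ the map $F|Q$ takes the H\'enon-like form $(x,y)\mapsto(\phi(x,y),x)$. The proof shows that, for every $k\ge3$, some renormalisation of $F$ is close to a one-dimensional renormalisation fixed point with $k$ critical points. So the criticality of the renormalisations is unbounded, and none of the one-dimensional horseshoes attracts them.

The mechanism is as follows. Suppose one critical point lands near another after $T$ iterates. In dimension one the composition looks like $a_2-(a_1-x^2)^2$. It has three turning points but only two critical values. In dimension two it looks like
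\[
a_2-(a_1-x^2)^2+\beta x,\qquad |\beta|\approx b^T .
\]
Renormalisation expands $\beta$. After about $T$ renormalisations the three critical values are independent, and all three turning points can be kept in the Cantor set. This costs one extra parameter. The Jacobian supplies it, through a resonance of the kind studied in~\cite{HLM}. We then show that the Jacobian is again a free parameter, so the process can be repeated.

That the odd term $\beta x$ is expanded at the quartic fixed point, and is present in two-dimensional maps, was observed numerically by Kuznetsov~\cite{Ku}. The overall scheme is reminiscent of the construction of tangencies of high order by Gonchenko, Turaev and Shilnikov~\cite{GTS}. There new tangencies are drawn from a horseshoe, which is not available to us. With zero entropy, Hazard, Martens and Tresser~\cite{HMT} obtained infinitely many moduli from heteroclinic tangencies, but these lie outside the Cantor set. Our main one-dimensional tool is Smania's theorem on multimodal renormalisation~\cite{Sm3}.

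Section~\ref{prelim} collects the one-dimensional facts, and Section~\ref{decim} sets up two-dimensional renormalisation with several critical points. Section~\ref{jac} shows that the Jacobian is a free parameter. Section~\ref{split} computes a degree for the splitting of a quartic critical point. Section~\ref{birth} passes from $k$ critical points to $k+1$, and Section~\ref{proof} takes the limit.

\subsection{Open Problems}
The construction uses infinitely many parameters. It therefore leaves open the conjecture, stated in~\cite{CLPY1}, that in the quadratic H\'enon family the renormalisations converge to the Feigenbaum fixed point along the whole boundary of chaos. It does show that a proof cannot rest on analyticity, dissipation and zero entropy alone. We do not know whether a polynomial automorphism can satisfy Theorem~\ref{main}, or whether a generic finite-parameter family can contain such a map. We also do not know whether $\cO$ can contain uncountably many critical orbits.

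\section{Preliminaries}\label{prelim}
\subsection{Notations and Conventions}
Let $J=[-1,1]$. All holomorphic maps are real on the reals. An \emph{automorphism} is a holomorphic automorphism of $\CC^2$ with constant Jacobian in $(0,1)$. Automorphisms converge if they and their inverses converge locally uniformly.

All degrees are taken modulo $2$. If $\Theta$ maps an open subset of $\RR^d$ to $\RR^d$ and has compact zero set, $\deg\Theta$ is its degree over $0$.

\begin{lem}\label{product}
Let $\cK$ be a compact convex subset of a Banach space and let $V\subset\RR^d$ be open and connected. Let $\Theta$ be a continuous map from an open subset of $\cK\times V$ to $\RR^d$, with compact zero set. Then $e=\deg\Theta(p,\cdot)$ does not depend on $p\in\cK$. If $E\subset\RR^d$ is open, $h=(h_1,h_2)\colon E\to\cK\times V$ is continuous and $h_2$ is proper, then $\deg(\Theta\circ h)=e\deg h_2$.
\end{lem}
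\begin{proof}
Deform $h_1$ linearly to the constant $p$. Since $h_2$ is proper, the zeros stay in a compact set. Now use homotopy invariance and the composition formula.
\end{proof}

\subsection{Doubling Types}
A \emph{cycle} is a periodic sequence $G=(G_i)$ of real-analytic maps, where $G_i$ sends a compact interval in the $i$-th \emph{fibre}, a copy of $\RR$, to the next fibre. Each $G_i$ is \emph{unimodal}, with one critical point which is a non-degenerate maximum, except that one $G_i$ may be \emph{quartic}. This means that it has three critical points $c_-\le c_0\le c_+$, counted with multiplicity, and increases to the left of $c_-$.

A \emph{pattern} consists of a finite ordered set in each fibre and a cyclic permutation $\sigma$ of their union which sends each fibre to the next. In addition each critical point is attached as a \emph{label} to a point of its fibre, respecting the order. For neighbours $z<z'$ we require that $\sigma z<\sigma z'$ exactly when the number of labels on points $\le z$ in that fibre is even.

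A \emph{doubling} replaces each point by two neighbours and gives each label to one of them. These choices determine the new permutation. It is cyclic precisely when an odd number of the new pairs is reversed. This parity can be corrected by moving any label which is alone on its point. A \emph{type} is a sequence $P^0,P^1,\dots$ of successive doublings, where $P^0$ has one point in each fibre.

A cycle $G$ \emph{realises} $P^n$ if there are non-degenerate closed intervals $J_z$, $z\in P^n$, with disjoint interiors and ordered as in $P^n$, such that $G(J_z)\subset J_{\sigma z}$ and each critical point lies in the interval carrying its label. Taking convex hulls, $G$ then realises $P^{n-1}$ as well. We say that $G$ \emph{has the type} if it realises every $P^n$.

\begin{lem}\label{types}
\begin{enumerate}
\item If $G$ has a type, the intervals shrink to a Cantor set which contains the critical points and on which $G$ is an adding machine. For each $n$ there are disjoint compact intervals $I_z$, $z\in P^n$, with $G(I_z)\subset\inte I_{\sigma z}$. They can be taken arbitrarily close to the convex hulls of the corresponding parts of the Cantor set.
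\item If $G^{(m)}\to G$ in $C^2$ and each $G^{(m)}$ realises $P^{n+2}$, then $G$ realises $P^n$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim is the absence of wandering intervals~\cite{dMvS}. The convex hulls are disjoint and form an invariant set. Their endpoints are not periodic, so some iterate sends all of them into the interiors. That iterate sends a neighbourhood of the hulls into the hulls, and this yields the $I_z$.

For (ii), consider the return map to an interval of level $n$ containing a critical point. It permutes four subintervals, so it is not a contraction. Its derivative therefore takes both the value $0$ and a value of modulus at least $1$, and the length of the interval is bounded below. So its limit is non-degenerate, and hence so are all the other limit intervals.
\end{proof}

Suppose there are $k$ fibres and all the maps are unimodal. After $n$ doublings, $\sigma$ runs $2^n$ times round the fibres. Let $r_i\in\ZZ/2^n$ be the \emph{round} in which it meets the $i$-th label. In a doubling, the side given to a label decides whether it is met in the same round as the preceding label. Hence the $r_i$ can be prescribed arbitrarily, and up to a common shift they determine the doublings.

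\subsection{Renormalisation of Unimodal Cycles}\label{smania}
A cycle $g$ of $k$ unimodal maps is \emph{normalised} if $g_i'(0)=0$ and $g_i(-1)=-1$. Its renormalisation $Rg$ is the cycle of first landing maps between the restrictive intervals around the critical points, normalised by affine rescalings. Each map of $R^ng$ is one critical step followed by a monotone \emph{passage}. We use the following results of Smania~\cite{Sm1,Sm2,Sm3}. They hold for all bounded combinatorics, and we state them for doublings.

\begin{thm}[Smania]\label{thm:smania}
\begin{enumerate}
\item There is an $\epsilon_0>0$ such that, if $g$ has a type, then for large $n$ the iterates defining $R^ng$ extend to a cycle of proper maps of degree two which is polynomial-like with modulus at least $\epsilon_0$. The threshold for $n$ is locally uniform in $g$.
\item For each bi-infinite sequence of doublings there is a unique bi-infinite $R$-orbit with these combinatorics and with moduli bounded below. These orbits form a Cantor set $\Omega_k$ on which $R$ is conjugate to the shift. Its elements preserve $J$, and $-1$ is a repelling periodic point for them.
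\item Near $\Omega_k$ an iterate of $R$ is a compact analytic operator on a Banach space of normalised holomorphic cycles. The set $\Omega_k$ is hyperbolic, with unstable spaces of dimension $k$.
\end{enumerate}
\end{thm}

The domain used in (iii) is immaterial, because by (i) a high iterate of $R$ carries the space over one thin domain into the space over another. We take a thin complex neighbourhood $U$ of $J$ which lies well inside all the domains in (i). We also fix a thinner one, $U'\Subset U$, with $g_i(\overline{U'})\subset U$ for $g\in\Omega_k$.

By (i), Lemma~\ref{types} and the Koebe theorem, the passages of a deep renormalisation have inverse branches on the rescaled copies of $\overline U$. These copies, their pullbacks along the passages, and their images up to the next critical step all have small diameter. Fix $N=N(k)$, with $2^N>2k$, so large that for $N$ doublings and $g\in\Omega_k$ all these sets are very small and lie in $U'$.

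We single out two blocks of $N$ doublings. An \emph{$\bA$-step} has rounds $r_i=2i$ for $1\le i\le k$. A \emph{$\bC$-step} has the same rounds except that $r_1=r_2=4$. Both preserve the cyclic order of the labels. In a $\bC$-step the critical points $1$ and $2$ remain consecutive, with no passage between them. Every other passage, in either step, visits every fibre. Let $\bA_k,\bC_k\in\Omega_k$ be the corresponding fixed points of $R^N$. Their types are written $\bA^\infty$ and $\bC^\infty$.

\begin{lem}\label{local}
If $g$ has type $\bA^\infty$ then $R^{nN}g\to\bA_k$. If moreover $g$ is close to $\bA_k$, then it lies in the local stable manifold. The same holds for $\bC_k$.
\end{lem}
\begin{proof}
Otherwise there are arbitrarily deep renormalisations, of $g$ or of maps tending to $\bA_k$, which stay away from $\bA_k$. By Theorem~\ref{thm:smania}(i) they accumulate on a bi-infinite orbit of the same combinatorics. This contradicts Theorem~\ref{thm:smania}(ii).
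\end{proof}

\section{Chains and Decimation}\label{decim}
\subsection{Chains}
A \emph{chain} is a $k$-periodic sequence $\Phi=(\phi_j)$ of bounded holomorphic functions on $U\times U$. Its orbits are the solutions of
\begin{equation}\label{rec}
x_{j+1}=\phi_j(x_j,x_{j-1}).
\end{equation}
Its \emph{one-dimensional part} is $g_j=\phi_j(\cdot,0)$, its \emph{couplings} are $\kappa_j=\partial_y\phi_j$, and we put $\nu(\Phi)=\max_j\|\phi_j-g_j\|$. Let $\cX_k$ be the space of chains with normalised one-dimensional part.

A chain is \emph{coupled} if only $\phi_2$ depends on $y$. Eliminating $x_2$ then gives the \emph{merged cycle} $(G_1,g_3,\dots,g_k)$, where $G_1(x)=\phi_2(g_1(x),x)$. The type of a coupled chain means the type of its merged cycle.

We renormalise chains by \emph{decimation}. Choose a periodic set of \emph{retained} indices, and let $j^-<j<j^+$ be consecutive ones. Given $x_{j^-}$ and $x_j$, solve~\eqref{rec} for the values in between. We call this solution a \emph{segment}. It provides $x_{j-1}$, so we can iterate forwards to find $x_{j^+}$. With affine rescalings $\Lambda_j$, the new chain is defined by
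\[
x_{j^-}=\Lambda_{j^-}(y),\qquad x_j=\Lambda_j(x),\qquad x_{j^+}=\Lambda_{j^+}(\tilde\phi(x,y)).
\]
The decimation is \emph{admissible} if, for $(x,y)$ in a neighbourhood of the closed bidisk, the segments are non-degenerate holomorphic solutions of their boundary value problems and all the values met lie in a compact subset of $U'$.

By the Implicit Function Theorem admissibility is an open condition. We choose the $\Lambda_j$ so that the new chain is normalised. It then depends analytically on $\Phi|U'\times U'$ and extends to a larger bidisk.

For a one-dimensional chain the segments are the inverse branches of the passages, and decimation is renormalisation. Hence $\bA$-steps and $\bC$-steps, which retain the indices $i+kr_i$ modulo $2^Nk$, are admissible near the corresponding parts of $\Omega_k$. Since $0$ remains critical in the one-dimensional case, $\Lambda_j(0)=O(\nu)$ for these steps.

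The Wronskian of two solutions of the linearisation of~\eqref{rec} is multiplied by $-\kappa_l$ at step $l$. It follows that
\begin{equation}\label{kappa}
\partial_y\tilde\phi=c(x,y)\prod_{j^-<l\le j}\kappa_l(x_l,x_{l-1}).
\end{equation}
Here $c$ is bounded. Up to sign and the rescalings, it is the derivative along the outgoing passage divided by the derivative along the incoming one.

In particular an $\bA$-step satisfies $\nu(\tilde\Phi)\le C\nu(\Phi)^2$. So $\bA_k$ is a hyperbolic fixed point of the $\bA$-step on $\cX_k$, with the same unstable manifold as before. Let $\chi$ be an analytic submersion to $\RR^k$ whose zero set is the local stable manifold of $\bA_k$ in $\cX_k$.

\subsection{Presentations}
\begin{defn}
A \emph{presentation} of an automorphism $F$ consists of times $t_i$ with $t_{i+k}=t_i+q$, called \emph{sites}, affine functions $\xi_i$ of the first coordinate, embeddings $\Psi_i$ of a neighbourhood of $\overline U\times\overline U$ into $\CC^2$, and a chain $\Phi$. Writing $T_i=t_{i+1}-t_i>0$, we require $\phi_i(U'\times U)\Subset U$ and
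\begin{gather}
(\xi_{i+1}\circ F^{T_i},\,\xi_i)\circ\Psi_i=\mathrm{id},\label{pres1}\\
F^{T_{i-1}}\circ\Psi_{i-1}(x,y)=\Psi_i(\phi_i(x,y),x)\quad\text{on }U'\times U.\label{pres2}
\end{gather}
Its \emph{pieces} are the sets $B_s=F^{s-t_i}\Psi_i(\overline U\times\overline U)$, for $t_i\le s<t_{i+1}$.

We write $F\in\cW_k$ if $F$ has a presentation whose chain lies in the local stable manifold of $\bA_k$.
\end{defn}

By~\eqref{pres1} and the Implicit Function Theorem, a presentation persists, and varies analytically, when $F$ is perturbed. Taking determinants in~\eqref{pres2} gives
\begin{equation}\label{jacformula}
\kappa_i(x,y)=-\,b^{T_{i-1}}\,\frac{\Jac\Psi_{i-1}(x,y)}{\Jac\Psi_i(\phi_i(x,y),x)}\quad\text{on }U'\times U .
\end{equation}

An admissible decimation of the chain gives a new presentation, the next \emph{level}, whose sites are the retained ones. Its charts are $\Psi_j\circ\psi$, where $\psi$ sends the rescaled end values of a segment to its first two values $(x_{j+1},x_j)$. The identity~\eqref{pres2} for the new level holds near the origin, hence on $U'\times U$. The new pieces satisfy
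\begin{equation}\label{nest}
\tilde B_s\subset B_s,\qquad F(\tilde B_s)\subset B_{s+1}.
\end{equation}

Each pair $(x_{l+1},x_l)$ in a segment is a holomorphic function from $U\times U$ into $U'\times U'$, so it contracts the Kobayashi metric uniformly. Moreover $\psi$ and $\psi^{-1}$ have bounded derivatives. Consequently, after $n$ successive $\bA$-steps the pieces are exponentially small in $n$ and
\begin{equation}\label{distortion}
\log|\Jac\Psi_i|=O(n),\qquad \operatorname{osc}_{U\times U}\log|\Jac\Psi_i|=O(1).
\end{equation}

\begin{lem}\label{cantor}
Consider an infinite sequence of levels, with periods that are powers of two, which includes infinitely many $\bA$-steps and whose pieces shrink to points. Then the map $\iota\colon\ZZ_2\to\RR^2$ given by the nested pieces is an embedding, and $\iota(\theta+1)=F\iota(\theta)$.
\end{lem}
\begin{proof}
Continuity and equivariance follow from~\eqref{nest}. If $\iota(\theta)=\iota(\theta')$ with $\theta\ne\theta'$, then $\iota$ is invariant under the closed subgroup generated by $\theta-\theta'$. So its image is a periodic orbit of period $2^a$. At any level with $q\ge2^a$, the corresponding orbit of the chain takes only one value in each fibre. But if the next step is an $\bA$-step, this orbit passes close to each of the $2^N$ small intervals in that fibre. This is a contradiction.
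\end{proof}

\subsection{Periodic Orbits}
\begin{lem}\label{periodic}
Let $\Phi_0$ be a one-dimensional or coupled chain which has a type, and consider an admissible decimation along this type. If $\Phi$ is close to $\Phi_0$, then each periodic orbit of $\Phi$ with values in $J$ satisfies one of the following.
\begin{enumerate}
\item Its period, counted in rounds, is a power of two.
\item After a shift, it consists of segments and gives an orbit of the decimated chain with values in $J$.
\end{enumerate}
\end{lem}
\begin{proof}
In the coupled case combine steps $1$ and $2$. Each step is then a planar map $C^1$-close to one of the form $(x,y)\mapsto(G_i(x),H_i(x))$.

Let the decimation correspond to $P^d$. Take intervals $I_z$, $z\in P^d$, from Lemma~\ref{types}, so thin that the labelled ones lie in the rescaled copies of $J$. For $z\in P^n$ with $n<d$, let $I_z$ be the convex hull of its descendants. These cycles of intervals are trapping for $\Phi$. So a periodic orbit either lies in such a cycle or avoids it. If it lies in the cycle of level $d$, we are in case (ii), by the local uniqueness of segments.

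Otherwise there are two possibilities. The orbit may lie in the gaps between sibling intervals of some level. Or it avoids level $0$, and then it stays to the left of $I_z$ in every fibre, because $I_z$ contains the maximum of the preceding map. In both cases it follows a cycle of intervals, of period $p=2^n$ rounds, on which $|G_i'|$ is bounded below.

Let $(\delta,\delta')$ be the difference between the orbit and its shift by $2p$ rounds. For a suitable $C_1$ the cone $|\delta'|\le C_1|\delta|$ is invariant, and outside it $|\delta'|$ is contracted. As the difference is periodic, it lies in the cone at all times. In the cone each step multiplies the sign of $\delta$ by the sign of $G_i'$, so this sign is unchanged after $2p$ rounds. The successive differences sum to zero over a period. Hence they vanish, and the period divides $2p$.
\end{proof}

From now on, neighbourhoods of compact sets of chains are taken so small that Lemma~\ref{periodic} applies to the steps made there.

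\section{Varying the Jacobian}\label{jac}
The next proposition says that the conditions defining $\cW_k$ can be maintained while the Jacobian is varied.

\begin{prop}\label{free}
Let $F\in\cW_k$ be a polynomial automorphism with Jacobian $b_0$. There is an analytic family $F_{t,b}$ of polynomial automorphisms, with $t\in\RR^k$, $\Jac F_{t,b}=b$ and $F_{0,b_0}=F$, such that the following holds. After enough $\bA$-steps, the chains $\Phi(t,b_0)$ cross the stable manifold of $\bA_k$ transversally at $t=0$.
\end{prop}
\begin{proof}
Let $\Phi^n$ be the chain after $n$ $\bA$-steps, and let $\cO$ be the Cantor set given by Lemma~\ref{cantor}.

\emph{Time-dependent perturbations.} At each site $t_i$ of level $n$, follow $F$ by the shear $(x,y)\mapsto(x,y+\epsilon a_i(\xi_i))$, where $a_i$ is a polynomial. Presentations make sense for periodic sequences of maps. The shear preserves the first coordinate, so the charts are unchanged. By~\eqref{pres1}, the derivative of $\xi_{i+1}\circ F^{T_i}$ in the vertical direction is a non-zero constant $c_i$ divided by $\Jac\Psi_i$. Hence
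\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\phi_i(x,y)=\frac{c_i\,a_i(x)}{\Jac\Psi_i(\phi_i(x,y),x)}\quad\text{on }U'\times U .
\]

Given a vector $w=(w_i)$ in the unstable space of $\bA_k$, let $a_i$ approximate $w_i(x)\Jac\Psi_i(g_i(x),x)/c_i$ on $U'$. Now $\nu(\Phi^n)\to0$, and the oscillation in~\eqref{distortion} is bounded. So for large $n$ the derivative above is as close as we like to $w$ on $U'\times U$. The next step only uses values in $U'\times U'$.

Letting $w$ run through a basis, we get $k$ perturbations along which the derivatives of $\chi(\Phi^{n+1})$ are independent. By hyperbolicity the same then holds for $\chi(\Phi^{n'})$, for every $n'>n$.

\emph{Autonomous perturbations.} Let $q$ be the period of level $n$. By Lemma~\ref{cantor} the sets $\iota(s+q\ZZ_2)$, $0\le s<q$, are disjoint. So each of our perturbations defines a holomorphic Hamiltonian vector field near $\cO$. It equals $a_i(\xi_i)\partial_y$ near $\iota(t_i+q\ZZ_2)$ and vanishes near the rest of $\cO$.

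Real compact sets are polynomially convex. By the Oka--Weil theorem, the Hamiltonians are therefore uniform limits of real polynomials on some complex neighbourhood of $\cO$. Take $n'$ so large that the pieces of level $n'-1$ lie well inside this neighbourhood. The derivative of $\Phi^{n'}$ depends only on the vector field on those pieces, and does so continuously. So there are $k$ polynomial Hamiltonians along which the derivatives of $\chi(\Phi^{n'})$ are independent.

Every real polynomial is a linear combination of powers of linear forms. The Hamiltonian flow of such a power is a polynomial shear. Composing these shears gives a family $S_t$ of polynomial automorphisms of Jacobian one with the required derivatives at $t=0$. Put $F_{t,b}(x,y)=S_t\circ F(x,by/b_0)$.
\end{proof}

\section{Splitting a Quartic Critical Point}\label{split}
\subsection{The Polynomial Family}
Let $k\ge2$. A \emph{splitting type} is a type for merged cycles in which the $k+1$ labels eventually lie on distinct points, and which ends with $\bA^\infty$.

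Let $Z$ be a compact set of coupled chains of a given splitting type, with $\kappa_2$ nowhere zero. Their deep first landing maps are cycles of $k+1$ unimodal maps. By Lemma~\ref{local} and compactness, one sufficiently deep renormalisation sends $Z$ into the local stable manifold of $\bA_{k+1}$. We take it deep enough to end with an $\bA$-step, and call it the \emph{splitting step}.

The splitting step is an admissible decimation, in which we retain $x_1$ at the three critical points of $G_1$. This follows from Section~\ref{smania} together with one remark. At those three points $\partial_x\phi_2\cdot g_1'=-\kappa_2\neq0$, so in the outgoing segment $x_2$ is determined by $x_1$ and $x_3$.

Thus the splitting step is defined for all chains near $Z$, coupled or not. Let $\Theta$ be its composition with $\chi$, a map to $\RR^{k+1}$. For coupled chains near $Z$, it vanishes exactly on those of the given type.

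Let $\cP\cong\RR^{k+1}$ be the family of coupled chains with $g_i=a_i-x^2$ and $\phi_2=a_2-x^2+\beta y$. For these,
\[
G_1(x)=a_2-(a_1-x^2)^2+\beta x .
\]
The two maxima of $G_1$ are distinct for a splitting type, so there $\beta\ne0$.

\begin{prop}\label{poly}
For any splitting type, the set $Z\subset\cP$ of chains of this type is compact, and $\deg\Theta=1$ on a neighbourhood of $Z$ in $\cP$.
\end{prop}
\begin{proof}
The set $Z$ is closed by Lemma~\ref{types}. It is bounded because all critical orbits are bounded.

For large $n$, consider the cycles whose critical points lie on one periodic orbit with pattern $P^n$. They form a closed set. Indeed, if two points of the orbit merged in a limit, the limit would have a superattracting orbit of smaller period, which would capture the critical points of nearby cycles. Near this set let $\Theta_n=0$ be the $k+1$ equations which say that each critical point lands on the next one at the prescribed time.

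\emph{The map $\Theta_n$ has exactly one zero in $\cP$.} The pattern $P^n$ is a Hubbard forest whose vertices all lie on a critical cycle, so it is expanding. By Poirier's form of Thurston's theorem~\cite{Po}, it is realised by a cycle of polynomials which is unique up to affine conjugacy. By uniqueness this cycle is real. Exactly one conjugacy preserving the order puts it in $\cP$.

\emph{This zero is non-degenerate.} We use the $2$-adic argument of Gleason and Epstein~\cite{E}. Write
\[
G_1(x)=\gamma-4\int_0^x(s-c_-)(s-c_0)(s-c_+)\,ds,\qquad c_-+c_0+c_+=0,
\]
and extend the $2$-adic absolute value to $\CC$. Let $R_i$ be the $2$-adic diameter of the periodic orbit in the $i$-th fibre. The barycentre of the critical points is $0$ and $3$ is a unit, so the points of the orbit in this fibre have absolute value at most $R_i$.

If $G_i$ has degree $d_i$, then on these points $G_i(x)-G_i(y)=-(x-y)^{d_i}$, up to terms of absolute value at most $|2|R_i^{d_i}$. Hence $R_{i+1}=R_i^{d_i}$, and so every $R_i$ equals $1$. Thus all the data are integral.

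Modulo the maximal ideal, the derivatives of $G_i$ with respect to $x$ and to the critical points vanish. So the equation for landing on a critical point $c$ has differential $da-dc$, where $a$ is the constant term of the preceding map. In the coordinates given by the constant terms and $c_\pm$, the determinant is congruent to $\pm3$. It is therefore non-zero.

\emph{Passing to $\Theta$.} Let $E_0$ be a small neighbourhood of $Z$. Near $\bA_{k+1}$ use the stable coordinate together with $\chi$, so that on $\overline{E_0}$ the splitting step is $h=(h_1,\Theta)$. Let $\cK$ be the closed convex hull of $h_1(\overline{E_0})$. Let $V$ be a small ball around $0$ which misses $\Theta(\partial E_0)$. Then $\Theta$ is proper from $E=E_0\cap\Theta^{-1}(V)$ to $V$.

By Lemmas~\ref{types} and~\ref{local}, for large $n$ the zero of $\Theta_n$ in $\cP$ lies in $E$. By the same lemmas, the zeros of the renormalised equations in $\cK\times\overline V$ lie over a compact subset of $V$. Renormalisation multiplies each equation by a non-zero factor. So Lemma~\ref{product} gives $1=e\deg\Theta$, and hence $\deg\Theta=1$.
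\end{proof}

\subsection{A Neighbourhood of the Quartic Fixed Point}\label{nearC}
For $\bC_k$ the rescalings are $\Lambda_i(x)=\rho_ix$. The fixed point equation for $g_1$ gives $g_1(0)=0$ and $\rho_2=\rho_1^2$. The equation for $g_2$ shows that the rescaled passage which follows it has derivative $\rho_2^{-2}$ at the critical value.

For a $\bC$-step, formula~\eqref{kappa} reads
\begin{equation}\label{amplify}
\tilde\kappa_2(x,y)=c(x,y)\,\kappa_2(\Lambda_2x,\Lambda_1y).
\end{equation}
The factor $c$ has no zeros. At $\bC_k$ we have $c(0,0)=\rho_1\rho_2^{-2}=\rho_1^{-3}$. Put $\lambda=-3\log|\rho_1|>0$. The other couplings obey a quadratic estimate among themselves, so they do not grow once they are small.

Write $\kappa_2=\beta e^{\omega}$ with $\omega(0,0)=0$. Since the $\Lambda_i$ contract strongly, \eqref{amplify} gives
\begin{equation}\label{omega}
\|\tilde\omega\|\le\tfrac12\|\omega\|+\tfrac14M
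\end{equation}
near $\Omega_k$, for some constant $M$.

Near $\bC_k$ write the one-dimensional part as $(s,u)$. Here $s$ is the stable component, $u\in\RR^k$, and the local stable manifold is $\{u=0\}$. Use adapted norms, and let $L$ be the expanding linear part acting on $u$. Suppose $r$ is small, $\|s\|,|u|\le r$ and $\|\omega\|\le M$, and that $\nu$ is small compared with $r$. Then a $\bC$-step satisfies
\begin{equation}\label{Cstep}
\begin{gathered}
\|\tilde s\|\le r,\qquad \|\tilde\omega\|\le M,\qquad |\tilde u-Lu|\le C(r|u|+\nu),\\
\bigl|\log|\tilde\beta|-\log|\beta|-\lambda\bigr|\le Cr .
\end{gathered}
\end{equation}

The resulting chains are uniformly bounded on a larger bidisk. So the closed convex hull $\cK$ of all the resulting pairs $(\tilde s,\tilde\omega)$ is compact. Let
\[
V=V^u\times(-\eta,\eta),\qquad V^u=\{|u|<r_1\}.
\]
We identify a point $(s,\omega,u,\beta)$ of $\cK\times V$ with the coupled chain that has these data.

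Now let $k\ge3$. For each $m$ we fix two splitting types $\tau(m,\pm)$. They begin with the doublings of $m$ $\bC$-steps, during which $c_-,c_0,c_+$ stay on one point. The next doubling separates $\{c_-,c_0\}$ from $c_+$ for the sign $+$, and $c_-$ from $\{c_0,c_+\}$ for the sign $-$. The following one separates the remaining pair. The parity condition can be met using another label, as $k\ge3$.

One more doubling puts two of $c_-,c_0,c_+$ in one round and all other labels in the other round. These two are then consecutive, and we number them $1$ and $2$. The type continues with $\bA^\infty$. By the definition of a pattern, chains of type $\tau(m,\pm)$ satisfy
\begin{equation}\label{sign}
\pm\bigl(G_1(c_+)-G_1(c_-)\bigr)>0 .
\end{equation}

\begin{prop}\label{index}
Let $r$ be small, let $r_1$ and $\eta$ be small given $r$, and let $m$ be large given these. Then the chains of type $\tau(m,\pm)$ in $\cK\times V$ form a compact set $Z^\pm$ on which $\pm\beta>0$. For the corresponding map $\Theta$, the constant $e$ of Lemma~\ref{product} equals $1$.
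\end{prop}
\begin{proof}
By Rouch\'e's theorem $G_1$ has three complex critical points close to $0$, and no others near $J$. Let $\zeta$ be the increasing local coordinate in which $g_1=\alpha-\zeta^2$. Then
\[
G_1=f(\zeta)+\beta p(\zeta),\qquad f(\zeta)=g_2(\alpha-\zeta^2).
\]
Near $0$ the following hold uniformly. The function $f$ is even, $f''$ is small, and $f''''$ is bounded away from zero. The function $p$ is bounded and $p'$ is bounded below by a positive constant. In particular, the zero $\zeta_0$ of $G_1'''$ satisfies $\zeta_0=O(\beta)$.

\emph{The sign of $\beta$.} Suppose the three critical points are real and distinct, so that $c_-<\zeta_0<c_+$. If $\beta=0$ the two maxima are equal. Let $\beta>0$. Between $0$ and $\zeta_0$ we have $|f'|<\beta p'$, so $G_1'>0$ there. Hence $c_-<c_0<0<c_+$, and
\[
G_1(c_+)\ge G_1(-c_-)>G_1(c_-).
\]
The case $\beta<0$ is symmetric. So~\eqref{sign} gives $\pm\beta>0$.

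\emph{Compactness.} Consider a limit, as $m\to\infty$, of chains of type $\tau(m,\pm)$ in $\cK\times\overline V$. By Lemma~\ref{types} its three critical points lie in intervals which shrink to a point. So $\zeta_0$ is a triple critical point.

From $G_1''(\zeta_0)=0$ we get $f''=O(\beta)$ between $0$ and $\zeta_0$, whence $f'(\zeta_0)=O(\beta^2)$. Then $G_1'(\zeta_0)=0$ gives $\beta=O(\beta^2)$. So $\beta=0$, and it follows that $\alpha=0$. The limit is thus a unimodal cycle of type $\bC^\infty$, and $u=0$ by Lemma~\ref{local}.

Therefore, for large $m$, the set $Z^\pm$ stays away from $\cK\times\partial V$. It is compact by Lemma~\ref{types}.

\emph{The degree.} Let $S\subset\cP$ be the compact set of chains with $\beta=0$ and type $\bC^\infty$. By Lemma~\ref{local}, \eqref{amplify} and~\eqref{omega}, there are an $n_0$ and a bounded neighbourhood $E_0$ of $S$ such that decimation along $n_0$ $\bC$-steps gives a continuous map
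\[
h=(h_1,h_2)\colon\overline{E_0}\to\cK\times\RR^{k+1},\qquad h_2=(u,\beta).
\]
Here $h_2$ vanishes only on $S$. Take $V$ so small that it misses $h_2(\partial E_0)$. Then $h_2$ is proper from $E=E_0\cap h_2^{-1}(V)$ to $V$.

The $n_0$ $\bC$-steps followed by $\tau(m,\pm)$ form a splitting type. As $m\to\infty$, the chains of this type in $\cP$ accumulate only on $S$, since a triple critical point forces $a_1=\beta=0$. So for large $m$ they all lie in $E$. Proposition~\ref{poly} and Lemma~\ref{product} now give $1=e\deg h_2$.
\end{proof}

\section{The Birth of a Critical Point}\label{birth}
\begin{thm}\label{thm:birth}
Let $k\ge3$, let $F\in\cW_k$ be a polynomial automorphism, and let $\mathcal U$ be a neighbourhood of $F$. For every large $n$ there is a polynomial automorphism in $\mathcal U\cap\cW_{k+1}$ whose presentation is obtained from the continuation of that of $F$ by at least $n$ $\bA$-steps, then some $\bC$-steps, and then a splitting step. The splitting step is one of two that do not depend on $n$, and it is made near a compact set of chains that does not depend on $n$.
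\end{thm}
\begin{proof}
\emph{Choice of constants.} Take the family $F_{t,b}$ of Proposition~\ref{free}. Restrict $t$ to a small ball and $b$ to a small interval $[b_-,b_+]$ containing $b_0$ in its interior. Then all the maps lie in $\mathcal U$, and for each $b$ the chains $\Phi(t,b)$ cross the stable manifold of $\bA_k$ transversally.

Choose $r$ so small that $\epsilon=Cr$, the error in~\eqref{Cstep}, satisfies $2\epsilon<\lambda$ and
\begin{equation}\label{eps}
2\epsilon\,|\log b_0|/\lambda<\min_\pm|\log(b_\pm/b_0)| .
\end{equation}
Then choose $r_1$, choose $\eta$ small compared with $r_1$, and fix the two splitting types given by Proposition~\ref{index}. Let $\eta_0\in(0,\eta)$ be such that $|\beta|>\eta_0$ on $Z^+\cup Z^-$.

\emph{Reaching $\bC_k$.} The hyperbolic set $\Omega_k$ contains an orbit with itinerary $\dots\bA\bA\bC\bC\dots$. Along it, the unstable manifold of $\bA_k$ meets the stable manifold of $\bC_k$ transversally. We make $n$ $\bA$-steps, followed by a fixed number of $\bA$-steps and $\bC$-steps along this orbit.

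By the Inclination Lemma, for large $n$ and each $b$, a subdisk of parameters $t$ is sent onto a graph over $\overline{V^u}$ with $\|s\|\le r$. This graph depends continuously on $b$. We therefore use $(u,b)\in\Pi=\overline{V^u}\times[b_-,b_+]$ as parameters.

Let $T$ be the time from site $1$ to site $2$ after the last $\bA$-step. It grows exponentially with $n$, and $\bC$-steps do not change it. By~\eqref{jacformula}, \eqref{distortion} and~\eqref{amplify},
\begin{equation}\label{beta0}
\log|\beta|=T\log b+O(n)\quad\text{on }\Pi .
\end{equation}
The same formulas show that $\|\omega\|$ is bounded independently of $n$ after the first $\bC$-step. So, by~\eqref{omega}, the fixed number of steps can be chosen so that $(s,\omega)\in\cK$. The sign of $\beta$ is constant on $\Pi$. The other couplings tend to zero as $n\to\infty$, and they remain as small during further $\bC$-steps.

\emph{Amplifying $\beta$.} We make $m=\lfloor T|\log b_0|/\lambda\rfloor$ further $\bC$-steps. Let $(u_j,\ell_j)$ be the value of $(u,\log|\beta|)$ after $j$ of them. Put
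\[
Y_j=\bigl(\log\eta_0-(m-j)(\lambda+2\epsilon),\ \log\eta-(m-j)(\lambda-2\epsilon)\bigr).
\]
Let $E_j$ be the set of parameters in $\inte\Pi$ such that $(u_i,\ell_i)\in V^u\times Y_i$ for all $i\le j$. On $E_j$ we have $|\beta|<\eta$, so the next step is defined and satisfies~\eqref{Cstep}. We claim that
\[
(u_j,\ell_j)\colon E_j\to V^u\times Y_j
\]
is proper and has degree $1$.

For $j=0$, the interval $Y_0$ lies within $2\epsilon m+O(1)$ of $T\log b_0$. By~\eqref{eps} and~\eqref{beta0}, for large $n$ the value $\ell_0$ lies below $Y_0$ when $b=b_-$ and above $Y_0$ when $b=b_+$. Since $u_0=u$, the claim holds for $j=0$.

For the inductive step, deform $(u_{j+1},\ell_{j+1})$ linearly to $(Lu_j,\ell_j+\lambda)$. By~\eqref{Cstep}, whenever the deformed value lies in $\overline{V^u}\times\overline{Y_{j+1}}$, the point $(u_j,\ell_j)$ lies in a fixed compact subset of $V^u\times Y_j$. So the deformation is proper and the degree is unchanged. This proves the claim.

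\emph{Splitting.} On $E_m$ the coupling $\beta$ has a constant sign $\pm$. So $(u_m,\beta)$ is a proper map of degree $1$ onto $V^\pm=V^u\times\{\eta_0<\pm\beta<\eta\}$. We use the splitting type with this sign.

The final chains differ from coupled chains in $\cK\times V^\pm$ only by their other couplings. These lie in $\delta\cK'$, where $\cK'\ni0$ is a fixed compact convex set and $\delta\to0$ as $n\to\infty$. Restrict $\Theta$ to a fixed small neighbourhood of $Z^\pm$. For small $\delta$ its zero set in $\cK\times\delta\cK'\times V^\pm$ is still compact. The constant $e$ can be computed with the other couplings equal to zero, so it is $1$ by Proposition~\ref{index}.

By Lemma~\ref{product}, $\Theta$ vanishes at some parameter in $E_m$. The corresponding map $F_{t,b}$ lies in $\cW_{k+1}$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
\emph{The first map.} For $k=2$ the family $\cP$ is a family of quartic polynomials. It has a splitting type: first separate $c_-$ from $\{c_0,c_+\}$, and then separate $c_0$ from $c_+$.

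Regard $G(x)-by$ as a chain of period one, on a large bidisk. At $b=0$ the splitting step is an admissible decimation of this chain, and $\deg\Theta=1$ by Proposition~\ref{poly}. So for every small $b_0>0$ there is a $G$ such that
\[
F_3(x,y)=(G(x)-b_0y,x)\in\cW_3 .
\]
Lemma~\ref{types} gives an interval $I$ with $G(I)\subset\inte I$. Let $Q=I\times I'$, where $I'$ is slightly larger than $I$. Then $F_3(Q)\subset\inte Q$. At this first level the interval $I$ plays the role of $J$.

\emph{The limit.} Apply Theorem~\ref{thm:birth} repeatedly, to obtain polynomial automorphisms $F_k\in\cW_k$. At stage $k$ only finitely many levels have been fixed. They persist, together with all the open conditions imposed on them, on a neighbourhood of $F_k$. Take the later perturbations so small that $F_k$ converges to an automorphism $F$ lying in all these neighbourhoods.

Then $F$ has an infinite sequence of levels $l=0,1,\dots$, whose periods $q_l\ge2^l$ are powers of two. Let $\gamma_l$ bound the data of the step from level $l$ to level $l+1$. These data are the number of sites, the number of rounds, the derivatives of the $\phi_i$ and of $\psi^{\pm1}$, and the slopes of the $\Lambda_j^{-1}$.

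At each stage, the number $n$ of $\bA$-steps is chosen last. By then we know these bounds for the rest of the stage and for the $\bA$-steps of the next one. So we may take $n$ large enough to ensure the following.
\begin{itemize}
\item[(a)] The diameters of the pieces tend to zero.
\item[(b)] $\gamma_l\le l$ for all large $l$.
\item[(c)] Each stage contains a level $l$, large compared with the constants of that stage, at which $\nu\le e^{-l^4}$ and which is followed by at least $l^4$ $\bA$-steps.
\end{itemize}
Condition (c) is possible because $\nu$ decays doubly exponentially under $\bA$-steps.

\emph{Proof of (ii).} By (a) and Lemma~\ref{cantor}, the set $\cO=\iota(\ZZ_2)$ is an adding machine. At a level close to $\bA_k$, Lemma~\ref{types} gives intervals $I_i\subset\inte J$ with $\phi_i(I_i\times J)\subset\inte I_{i+1}$. By~\eqref{pres2}, the disk $\Psi_1(I_2\times J)$ is sent into its interior by $F^{q_l}$. Its orbit contains $\cO$ and lies in the pieces of that level.

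\emph{Proof of (i).} Apply Lemma~\ref{periodic} level by level to a periodic orbit in $Q$. Either its period is a power of two, or it lies in the pieces of every level. In the second case it lies in $\cO$, which is impossible. By Katok's theorem~\cite{Ka}, positive entropy would produce a horseshoe, and hence other periods. So the entropy is zero.

Now apply Theorem~\ref{thm:smania} with period tripling also allowed. It shows that the local unstable manifold of $\bA_k$ contains a cycle with positive entropy. Some iterate of this cycle has two disjoint intervals, each of which covers a neighbourhood of both. So all nearby chains have a topological horseshoe. By Proposition~\ref{free} and the Inclination Lemma, each $F_k$ is a limit of maps with positive entropy in $Q$. Hence so is $F$.

\emph{Proof of (iii).} Each stage replaces sites $1$ and $2$ by three new sites. Two of these are sites $1$ and $2$ of the next stage. The third is retained at every later level and never again has number $1$ or $2$. We call it \emph{persistent}. There are infinitely many persistent sites, and each determines an address $\theta\in\ZZ_2$.

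At every later level, the times $T_l^-$ and $T_l^+$ from a persistent site to its two neighbours satisfy
\begin{equation}\label{times}
q_{l-1}\le T_l^\pm\le q_l .
\end{equation}
So the addresses of two persistent sites do not differ by an integer, and they give distinct orbits. It remains to show that the orbit of $z=\iota(\theta)$ is critical.

By (b), for large $l$ the derivatives of the charts $\Psi_i$, of their inverses and of the $\xi_i$ at level $l$ are at most $e^{l^2}$. So \eqref{pres1} and~\eqref{pres2} give
\begin{equation}\label{passage}
e^{-2l^2}\le\|DF^{T_i}\|\le e^{3l^2}\quad\text{on }\iota(t_i+q_l\ZZ_2).
\end{equation}
An orbit segment of length at most $q_l$ splits into a bounded number of single steps and, for each $j\le l$, at most $2\gamma_j^2$ stretches between consecutive sites of level $j$. Hence
\begin{equation}\label{upper}
\log\|DF^t\|\le O(l^5)\quad\text{on }\cO,\quad 0\le t\le q_l .
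\end{equation}

Let $T^+_{l-1}<j\le T_l^+$. Factor $DF^{T_l^+}(z)$ through $DF^j(z)$. Then \eqref{passage} and~\eqref{upper} give $\log\|DF^j(z)\|=O(l^5)$. This is $o(j)$, because $j\ge q_{l-2}$. The same argument with $T_l^-$ gives $\log\|DF^j(F^{-j}z)\|=o(j)$. As the Jacobian is a constant $b$, it follows that
\[
\tfrac1j\log\|DF^j(z)\|\to0,\qquad \tfrac1j\log\|DF^{-j}(z)\|\to-\log b .
\]
By Oseledets' theorem for a single sequence of matrices~\cite{Ru}, there is a unit vector $v^s$ with forward exponent $\log b$, and a unit vector $v^c$ with backward exponent $0$. We must show that they are parallel.

Take a large level $l$ as in (c), and let $i$ be the number of our site. Near $z$ consider the functions
\[
x^-=\xi_{i-1}\circ F^{-T_l^-},\qquad x^0=\xi_i,\qquad x^+=\xi_{i+1}\circ F^{T_l^+}.
\]
They satisfy $x^+=\phi_i(x^0,x^-)$. The site is retained in the next $l^4$ steps. In each of these the rescaling has slope at most $1/2$, and $\Lambda(0)=O(\nu)$. So $x^0(z)=O(2^{-l^4})$. Since $g_i'(0)=0$, we get $|\partial_x\phi_i|\le e^{-l^3}$ at $(x^0(z),x^-(z))$.

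By~\eqref{jacformula}, $|\kappa_i|\le b^{T_l^-}e^{4l^2}$ at the same point. Therefore
\[
|dx^+(v^c)|\le e^{-l^3}e^{l^2}+b^{T_l^-}e^{5l^2}e^{o(T_l^-)},\qquad
|dx^+(v^s)|\le e^{l^2}b^{T_l^+/2}.
\]
By~\eqref{times} both are at most $e^{-l^3/2}$ for large $l$. On the other hand \eqref{pres1} gives $\|dx^+\|\ge e^{-l^2}$. This happens for infinitely many $l$, so $v^s$ and $v^c$ cannot be independent. Thus the orbit of $z$ is critical, and Theorem~\ref{main} is proved. \qed

\end{document}
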